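\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{clm}[theorem]{Claim}{\bfseries}{\itshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rm}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\pmat}{pm}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Approximate Counting of Perfect Matchings in Cubic Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that bounded-degree expanders are a complete case for the deterministic approximation of the permanent. There is an absolute constant $\gamma>0$ such that the number of perfect matchings in $N$-vertex cubic bipartite $\gamma$-expanders can be approximated within a factor $\exp(N^{1-c})$, for some $c>0$, in deterministic polynomial time if and only if the permanent of every nonnegative matrix admits a fully polynomial time approximation scheme (FPTAS). Thus the $(1+\eps)^N$ guarantee which Gamarnik and Katz obtained for expanders by correlation decay cannot be improved by a power of $N$ in the exponent without solving the general problem. The proof accumulates a constant bias along the levels of a tree until an edge is almost never used.
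\end{abstract}

\section{Introduction}

The permanent of a nonnegative matrix has had a fully polynomial randomized approximation scheme since the work of Jerrum, Sinclair and Vigoda \cite{JSV}. No deterministic counterpart is known. Among sparse inputs, expanders have long looked like the place to start. The Markov chain of Jerrum and Sinclair \cite{JS} handled them well before the general case was solved. Later Gamarnik and Katz \cite{GK} used correlation decay to approximate the number of perfect matchings in bounded-degree expanders within $(1+\eps)^N$ in deterministic polynomial time, a guarantee reached for general matrices only in 2026 \cite{DJ,KLM}.

Both arguments rest on the fact that all matchings in an expander have short augmenting paths. It is natural to ask how much more this can give. Is there an FPTAS for bounded-degree expanders, or at least a factor $\exp(N^{1-c})$, that falls short of derandomizing \cite{JSV}?

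We answer this question in the negative, already for unweighted cubic bipartite graphs with a fixed expansion constant. Either algorithm would give an FPTAS for all nonnegative matrices. Our result is an equivalence: it does not decide whether such an FPTAS exists.

Section~\ref{prelim} fixes the notation and reviews earlier work. The main theorem is stated and proved in Sec.~\ref{main}, and Sec.~\ref{disc} discusses its limits.

\section{Preliminaries}\label{prelim}

All graphs are bipartite, with a left and a right side. For a graph $G$ with edge weights $w$ (by default $1$), let $\pmat(G)$ be the sum over all perfect matchings of the products of their edge weights. We identify a nonnegative matrix with a weighted graph, so that $\pmat$ is the permanent. If $\pmat(G)>0$, the \emph{hole ratios} of $G$ are
$$K_G(u,v)=\frac{\pmat(G-u-v)}{\pmat(G)}\qquad(u\text{ left},\ v\text{ right}),$$
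and $K(G)$ is the largest of them. We write $\partial_GS$ for the number of edges leaving a vertex set $S$. We call $G$ a \emph{$\gamma$-expander} if $\partial_GS\ge\gamma|S|$ whenever $|S|\le|V(G)|/2$.

\begin{definition}
A number $z$ approximates $Z$ \emph{within a factor $F$} if $Z/F\le z\le FZ$. An \emph{FPTAS} is a deterministic algorithm that achieves any requested factor $1+\eps$, $0<\eps<1$, in time polynomial in $1/\eps$ and the input length.
\end{definition}

Bayati et al.\ \cite{BGKNT} gave an FPTAS for counting all matchings in graphs of bounded degree, and Yin and Zhang \cite{YZ} recently removed the degree bound at a quasi-polynomial cost. For the permanent of an $n\times n$ matrix, the factor $2^{n/2}$ of Anari and Rezaei \cite{AR} was improved to $(1+\eps)^n$ by Dong and Jain \cite{DJ} and to $e^{o(n)}$ by Kudria, Luo and Majid \cite{KLM}. Yi \cite{Yi} found an FPTAS for graphs whose minimum degree exceeds the Dirac threshold by a fixed margin.

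The closest earlier result is due to Dagum and Luby \cite{DL}, who reduced the approximation of the 0--1 permanent to cubic bipartite graphs, with no expansion guarantee. Ab\'ert, Csikv\'ari, Frenkel and Kun \cite{ACFK} showed that an edge of a regular bipartite graph may lie in an exponentially small fraction of the perfect matchings, while in a bounded-degree expander this fraction is at least inverse polynomial. A reduction to expanders must therefore work with polynomially small biases only.

We need two standard switching inequalities (cf.\ \cite{HL,JSV}).

\begin{fact}\label{switch}
Let $\pmat(G)>0$.
\begin{enumerate}
\item[(a)] If $U$ and $W$ consist of $j$ left and $j$ right vertices, respectively, then $\pmat(G-U-W)\le j!\,K(G)^j\pmat(G)$.
\item[(b)] $w(u'v)\,K_G(u,v)\,K_G(u',v')\le K_G(u,v')$ for all left $u,u'$ and right $v,v'$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) Fix $u\in U$ and take perfect matchings of $G$ and of $G-U-W$. The alternating path starting at $u$ ends at some $v\in W$. Exchanging the two matchings along it is injective and preserves the product of their weights. Hence
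$$\pmat(G)\pmat(G-U-W)\le\sum_{v\in W}\pmat(G-u-v)\pmat\bigl(G-(U\setminus\{u\})-(W\setminus\{v\})\bigr),$$
and induction on $j$ applies.

(b) If $u=u'$ or $v=v'$, use $w(xy)K_G(x,y)\le1$. Otherwise take perfect matchings of $G-u-v$ and of $G-u'-v'$; neither contains $u'v$. The alternating path starting at $v$ ends at $u$ or at $v'$. Exchange the matchings along it and add $u'v$ to the second one. We obtain a perfect matching of $G$ and one of $G-u-v'$. Exactly one of them contains $u'v$, which tells the two cases apart, so the map is injective. \qed
\end{proof}

We also use Morgenstern's explicit cubic Ramanujan graphs \cite{Mor}. For every even $d$ there is a non-bipartite one with $8^d-2^d$ vertices and girth at least $\frac23\log_2(8^d-2^d)$. Their bipartite double covers have second eigenvalue at most $2\sqrt2$, so their edge expansion is at least $(3-2\sqrt2)/2>1/12$. This gives the following.

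\begin{fact}\label{host}
For every integer $p\ge120$ one can construct, in time polynomial in $p$, a simple cubic bipartite $\frac1{12}$-expander $X$ with $p\le|V(X)|\le70p$ and girth at least $\frac12\log_2|V(X)|$.
\end{fact}

\section{Main Result and the Proof}\label{main}

\begin{theorem}\label{thm}
Let $\gamma=10^{-8}$. Suppose that a deterministic polynomial time algorithm approximates $\pmat(G)$ within a factor $\exp(N/f(N))$ for all simple cubic bipartite $\gamma$-expanders $G$ on $N$ vertices. Then the permanent of every nonnegative rational $n\times n$ matrix can be approximated deterministically within $1+\eps$ in time polynomial in the input length, $1/\eps$ and $T$, where
\begin{enumerate}
\item[(i)] $T=1$, if $f(N)=N^c$;
\item[(ii)] $T=\exp\bigl((\ln(n/\eps))^{1/c}\bigr)$, if $f(N)=\exp((\ln N)^c)$;
\item[(iii)] $T=\exp\bigl((n/\eps)^{C/b}\bigr)$, if $f(N)=(\ln N)^b$.
\end{enumerate}
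Here $0<c\le1$ and $b>0$ are fixed, and $C$ is an absolute constant.
\end{theorem}

The converse of (i) is trivial, which gives the equivalence stated in the abstract. The reduction passes through the following class of graphs.

\begin{definition}
A simple unweighted bipartite graph $H$ is \emph{tame} if $\pmat(H)>0$, $K(H)\le|V(H)|^3$, all degrees are $2$ or $3$, at least four vertices have degree $2$, and every vertex of degree $3$ has a neighbor of degree $2$. The vertices of degree $2$ are called \emph{ports}.
\end{definition}

The two sides of a tame graph have equal sizes and equal degree sums, so they contain the same number of ports.

\subsection{Proof of Theorem \ref{thm} -- Outline and Construction}

The theorem follows from two lemmas. The first places many copies of a tame graph inside an expander, and is the core of the paper.

\begin{lemma}\label{embed}
There is an absolute constant $C_1$ with the following property. Given a tame graph $H$ on $m$ vertices, $0<\eps<1$ and an integer $t\ge(m/\eps)^{C_1}$, one can construct in time polynomial in $t$ two simple cubic bipartite $\gamma$-expanders $G$ and $G_0$, each with at least $t$ and at most $t(m/\eps)^{C_1}$ vertices, such that
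$$\left|\ln\frac{\pmat(G)}{\pmat(G_0)}-t\ln\frac{\pmat(H)}2\right|\le\eps t.$$
\end{lemma}

\begin{lemma}\label{tame}
The permanent of a nonnegative rational $n\times n$ matrix can be approximated within $1+\eps$ by a deterministic oracle algorithm running in time polynomial in the input length and $1/\eps$. Each query asks for $\pmat(H)$ within $1+10^{-4}\eps$, where $H$ is tame and has $(n/\eps)^{O(1)}$ vertices.
\end{lemma}

\begin{proof}[of Thm.~\ref{thm}]
Given a tame graph $H$ on $m$ vertices, choose $t\ge(m/\eps)^{C_1}$ with $f(t)\ge(m/\eps)^{C_1}/\eps$, and run the assumed algorithm on $G$ and $G_0$. Since $f$ is nondecreasing, each of the two logarithms is found with error at most $t(m/\eps)^{C_1}/f(t)\le\eps t$. So we learn $\ln\pmat(H)$ up to $3\eps$. After dividing $\eps$ by a constant, this answers the queries of Lem.~\ref{tame}. In each of the three cases $t$ can be taken polynomial in $n/\eps$ and $T$. \qed
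\end{proof}

We turn to Lem.~\ref{embed}. The plan is to join the ports to a host expander by edges of tiny weight, which hardly change the count, and then to trade these weights for a constant bias on the levels of a tree. Put
$$a=1600,\qquad s=3a,\qquad \ell=2r,\qquad\delta=2^{-sr},$$
where $r\ge180$ is the least integer with $4^r\ge560\,a\,m^2/\eps$. Let $h_1\ge2$ be the number of ports on each side of $H$, and let $h=th_1$. If $C_1$ is large enough, then $h\ge2^{2\ell+1}$.

Apply Fact~\ref{host} with $p=2^{2\ell+3}h$. The resulting graph $X$ has girth at least $2\ell+2$ and $2\nu$ vertices, where
\begin{equation}\label{size}
2\nu\le560\cdot16^rh.
\end{equation}
It has at least $3\cdot2^{2\ell+2}h$ edges, and fewer than $3\cdot2^{2\ell+2}$ of them come within distance $2\ell$ of a given edge. So we can greedily choose edges $x_1y_1,\dots,x_hy_h$, with $x_i$ on the left, at mutual distances at least $2\ell+1$. Let $Y$ be $X$ with these edges deleted, and call their $2h$ ends \emph{roots}. In $Y$ any two roots are at distance at least $2\ell+1$. Hence the balls of radius $\ell$ around the roots are disjoint complete binary trees of depth $\ell$.

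The deletions do not destroy expansion. Below, $\Gamma(S)$ is the neighborhood of $S$ in $Y$.

\begin{clm}\label{exp}
The graph $Y$ is a $\frac1{60}$-expander. If $S$ lies on one side of $Y$ and $|S|\le\nu/2$, then $|\Gamma(S)|\ge(1+\frac1{540})|S|$.
\end{clm}

\begin{proof}
Let $\rho(A)$ be the number of roots in a vertex set $A$. For a root in $A$, consider its component in the part of its tree that lies in $A$. Either this component reaches depth $\ell$, and so has more than $\ell\ge360$ vertices, or at least two tree edges lead from it out of $A$. As the trees are disjoint,
\begin{equation}\label{roots}
\rho(A)\le\tfrac12\partial_YA+\tfrac1{360}|A|.
\end{equation}
If $|A|\le3\nu/2$, then $|A|/36\le\partial_XA\le\partial_YA+\rho(A)$. With (\ref{roots}) this gives $\partial_YA\ge|A|/60$.

Now take $A=S\cup\Gamma(S)$, so that $|A|\le3\nu/2$. Counting the edges at $\Gamma(S)$, we get $3|\Gamma(S)|\ge3|S|-\rho(S)+\partial_YA$. By (\ref{roots}),
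$$3(|\Gamma(S)|-|S|)\ge\tfrac12\partial_YA-\tfrac1{360}|A|\ge\tfrac1{180}|S|.$$
\qed
\end{proof}

Let $\mu_j$ be the number of matchings of $Y$ that miss exactly $j$ vertices on each side. The next claim is a version of the familiar augmenting path argument \cite{JS,JV,GK}.

\begin{clm}\label{holes}
We have $\mu_0>0$ and $\mu_j\le\mu_0\bigl((2\nu)^j/j!\bigr)^a$ for $0\le j\le\nu$.
\end{clm}

\begin{proof}
Let $M$ be a matching counted by $\mu_i$, $i\ge1$, and let $k=\lceil541\ln(\nu/i)\rceil$, so that $(1+\frac1{540})^k\ge\nu/i$. We show that at least $i/2$ unmatched left vertices start an augmenting path with at most $4k+1$ edges.

Direct every edge from left to right, and give the edges of $M$ the reverse direction as well. A directed path from an unmatched left vertex to an unmatched right vertex is augmenting. Suppose that the set $S_0$ of unmatched left vertices starting no such short path has more than $i/2$ elements. Let $T_0$ be the set of unmatched right vertices. Let $S_j$ consist of the left vertices reachable from $S_0$ in at most $2j$ steps, and $T_j$ of the right vertices from which $T_0$ is reachable in at most $2j$ steps.

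For $j\le k$ all of $\Gamma(S_j)$ is matched, so $|S_{j+1}|\ge|\Gamma(S_j)|$. The set $T_{j+1}$ contains $T_0$ and the partners of all but at most $i$ vertices of $\Gamma(T_j)$, so $|T_{j+1}|\ge|\Gamma(T_j)|$. By Claim~\ref{exp}, both $S_k$ and $T_k$ have more than $\nu/2$ elements. So does $\Gamma(S_k)$, by the same claim applied to $\lfloor\nu/2\rfloor$ vertices of $S_k$. Thus $\Gamma(S_k)$ meets $T_k$, contrary to the choice of $S_0$.

A matching is determined by an augmenting path and the result of the augmentation. At most $6\nu\cdot16^k$ paths with at most $4k+1$ edges start on the left, and $16^k\le16(\nu/i)^{1500}$. Therefore
$$\mu_i\le\frac2i\cdot6\nu\cdot16^k\mu_{i-1}\le\left(\frac{2\nu}i\right)^a\mu_{i-1}.$$
Multiplying these inequalities gives the bound. Since $\mu_\nu=1$, it also gives $\mu_0>0$. \qed
\end{proof}

Let $W$ be the weighted graph formed by $Y$, by $t$ disjoint copies of $H$, and by $2h$ \emph{links}. The links match the roots $x_i$ with the right ports and the roots $y_i$ with the left ports. They have weight $\delta$, and all other edges have weight $1$. Clearly $W$ is simple, cubic and bipartite.

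\begin{clm}\label{count}
$\mu_0\pmat(H)^t\le\pmat(W)\le e^{\eps t}\mu_0\pmat(H)^t$.
\end{clm}

\begin{proof}
The lower bound counts the perfect matchings without links. Any perfect matching uses the same number $j$ of links at left roots and at right roots. Its part in $Y$ is counted by $\mu_j$ and determines the links.

Once that part is fixed, the copies of $H$ can be completed in at most $m^{4j}\pmat(H)^t$ ways. Indeed, a copy must lose equally many ports on its two sides, say $j'\le m$. By Fact~\ref{switch}(a) it then has at most $j'!\,m^{3j'}\pmat(H)\le m^{4j'}\pmat(H)$ completions.

Put $z=2\nu(\delta^2m^4)^{1/a}$. By Claim~\ref{holes},
$$\frac{\pmat(W)}{\mu_0\pmat(H)^t}\le\sum_{j}(\delta^2m^4)^j\frac{\mu_j}{\mu_0}\le\sum_j\left(\frac{z^j}{j!}\right)^a\le e^{az}.$$
Finally, $\delta^{2/a}=64^{-r}$, $m^{4/a}\le m$ and $h\le tm$. So (\ref{size}) gives $az\le560\,a\,m^2\,4^{-r}t\le\eps t$. \qed
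\end{proof}

\subsection{Removing the Weights: the End of the Proof of Lemma \ref{embed}}

Simulating the weight $\delta$ directly on a link would need a chain of unbounded length, and this would ruin expansion. We spread the weight over the tree below the link instead.

For a vertex $v$ in one of the $2h$ trees, set
$$\theta(v)=\begin{cases}s(r-j)&\text{if $v$ has depth $2j$},\\-s(r-j)&\text{if $v$ has depth $2j+1$},\end{cases}$$
and let $\theta=0$ elsewhere. Note that $\theta$ vanishes at depth $\ell$. Multiply the weight of every edge $uv$ of $W$ by $2^{\theta(u)+\theta(v)}$. This multiplies the weight of every perfect matching by the same number $2^{\sum_v\theta(v)}$. The links now have weight $\delta2^{sr}=1$. The tree edges that go down from an odd depth have weight $2^{-s}$; call them \emph{light}. All other edges still have weight $1$.

Replace each light edge $uv$, with $u$ on the left, by a \emph{chain}. It consists of $s$ disjoint copies of $K_{3,3}$, the $i$th with one edge $u_iv_i$ deleted ($u_i$ on the left), and of the $s+1$ connecting edges
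$$uv_1,\ u_1v_2,\ \dots,\ u_{s-1}v_s,\ u_sv.$$
Let $G$ be the resulting unweighted graph. It is simple, cubic and bipartite.

\begin{clm}\label{gauge}
We have $\pmat(G)=F\pmat(W)$, where $F>0$ depends only on $Y$ and $r$.
\end{clm}

\begin{proof}
Each copy of $K_{3,3}$ has sides of equal size, so a perfect matching uses both of its connecting edges or neither. Hence it uses all connecting edges of a chain or none. The chain can be completed in $2^s$ ways in the first case and in $4^s$ ways in the second. It therefore acts as an edge of weight $2^{-s}$, times a factor $4^s$. If there are $q$ light edges, we may take $F=4^{sq}2^{\sum_v\theta(v)}$. \qed
\end{proof}

\begin{clm}\label{cells}
The graph $G$ is a $\gamma$-expander with at most $2\nu B$ vertices, where $B=18s+4$.
\end{clm}

\begin{proof}
We split $V(G)$ into cells, one for each vertex of $Y$. A chain joins the cell of one of its ends. A port joins the cell of the root to which it is linked. A vertex of degree $3$ in a copy of $H$ joins the cell of an adjacent port. The cells are connected and have at most $B$ vertices, and every edge of $Y$ is represented by an edge of $G$ between the corresponding cells.

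Let $|S|\le|V(G)|/2$. Let $A\subseteq V(Y)$ index the cells contained in $S$, and let $k$ cells meet both $S$ and its complement. Since cells are connected, $k\le\partial_GS$. Moreover, $|A|\ge|S|/B-k$ and $|V(Y)\setminus A|\ge|S|/B$. All but at most $3k$ of the edges leaving $A$ in $Y$ lead to cells disjoint from $S$. By Claim~\ref{exp},
$$\partial_GS\ge\frac1{60}\left(\frac{|S|}B-k\right)-3k\ge\frac{|S|}{60B}-4\,\partial_GS.$$
Thus $\partial_GS\ge|S|/(300B)\ge10^{-8}|S|$. \qed
\end{proof}

Construct $G_0$ in the same way, with the same $Y$ and $r$, but with $H$ replaced by the cycle of length $2h_1$. This cycle is tame, has $h_1$ ports on each side, at most $m$ vertices and two perfect matchings. So Claims~\ref{count}--\ref{cells} apply to it too. The unknown factor $F\mu_0$ cancels in the ratio $\pmat(G)/\pmat(G_0)$, which proves the estimate in Lem.~\ref{embed}. The bounds on the number of vertices follow from $2\nu\ge t$, Claim~\ref{cells} and (\ref{size}), because $16^r=O(m^4/\eps^2)$. The lemma is proved.

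\subsection{Proof of Lemma \ref{tame}}

We first treat matrices with bounded entries and bounded hole ratios. Call a positive rational $n\times n$ matrix, $n\ge2$, \emph{balanced} if its entries are at most $2$ and its hole ratios are at most $\kappa=2080$.

\begin{clm}\label{round}
For a balanced matrix $P$ and $0<\eta<1$, one can construct in polynomial time an integer $Q$ and a tame graph $H$ on $(n/\eta)^{O(1)}$ vertices such that $\per P\le Q^{-n}\pmat(H)\le(1+\eta)\per P$.
\end{clm}

\begin{proof}
Let $Q=\lceil2\kappa n^2/\eta\rceil$ and $R_{ij}=\lfloor QP_{ij}\rfloor+1$. The entries of $R/Q-P$ lie in $(0,1/Q]$. Put $z=\kappa n^2/Q\le\eta/2$. Expanding the permanent of a sum and using Fact~\ref{switch}(a), we get
$$1\le\frac{\per(R/Q)}{\per P}\le\sum_j\binom nj^2\frac{j!}{Q^j}\,j!\,\kappa^j\le\sum_jz^j\le1+\eta.$$
The same expansion for minors gives $K(R/Q)\le\kappa\sum_j(j+1)z^j\le4\kappa$. Hence $K(R)=K(R/Q)/Q\le1$.

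Regard $R$ as a multigraph with $e$ edges, where $n^2\le e\le n^2(2Q+1)$. We lower its degrees in the usual way (cf.\ \cite{DL}). A vertex $u$ of degree $d\ge2$ becomes a path $u_1z_1u_2\dots z_{d-1}u_d$, and its $i$th edge is attached to $u_i$. The resulting graph $H$ is simple, has $4e-2n\ge3e$ vertices, and satisfies the degree conditions for tameness. A perfect matching of $H$ matches exactly one $u_i$ of each path outside that path, and any choice of $u_i$ extends uniquely along the path. So $\pmat(H)=\per R$.

It remains to bound $K(H)$. Delete one vertex from each side of $H$. A perfect matching of the rest is determined by its set $E'$ of original edges. The degree of $u$ in $E'$ is $1$, minus the number of deleted vertices $u_i$, plus the number of deleted vertices $z_i$ of its path. So either $E'$ is a perfect matching of $R$, or exactly two vertices have degree different from $1$. In the latter case they have degrees $0,0$ or $2,2$ and lie on opposite sides, or have degrees $0,2$ and lie on the same side. In all cases, deleting at most two edges from $E'$ leaves a matching of $R$ that misses at most one vertex on each side. There are at most $(1+n^2K(R))\per R$ such matchings. Therefore
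$$K(H)\le(e+1)^2(n^2+1)\le|V(H)|^3.$$
\qed
\end{proof}

Take $\eta=10^{-4}\eps$. One oracle query now gives the permanent of a balanced matrix within $(1+\eta)^2$.

Let $A$ be the input matrix. We may assume that $n\ge2$, that $A$ has integer entries with maximum $\alpha$, and, after a search for a perfect matching, that $\per A\ge1$. Let $J$ be the all-ones matrix, and let $E_{ij}$ have a single $1$ in position $(i,j)$. As in \cite{JSV}, we approach $A$ through positive matrices and carry estimates of hole ratios along. Here the estimates serve to rescale rows and columns. Throughout Algorithm~\ref{alg}, $P$ denotes the current value of $D_1(A+\tau J)D_2$, where $D_1,D_2$ are diagonal.

\begin{algorithm}[h]
\caption{{\sl Permanent}$(A,\eps)$}\label{alg}
\begin{algorithmic}[1]
\State $\tau:=\alpha$, $D_1:=I/(2\alpha)$, $D_2:=I$.
\While{$\tau>\eps/\bigl(2n\cdot n!\,(\alpha+1)^{n-1}\bigr)$}
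\State $\tau:=(1-1/n)\tau$.
\State Estimate all $K_P(i,j)=\per(P+E_{ij})/\per P-1$ with error at most $1/10$.
\State Find powers of two $c_j\in[m_j,4m_j]$, where $m_j=\max\{1,\max_iK_P(i,j)\}$.
\State Let $r_i$ be the largest power of two not above $1/\max\{1,\max_jP_{ij}c_j\}$.
\State $D_1:=\mathrm{diag}(r_i)D_1$, $D_2:=D_2\,\mathrm{diag}(c_j)$.
\EndWhile
\State Return the estimate of $\per P$ divided by $\det D_1\det D_2$.
\end{algorithmic}
\end{algorithm}

\begin{clm}
Whenever Line 2 is reached, the entries of $P$ are at most $1$ and $K(P)\le8$. All matrices queried by the algorithm are balanced.
\end{clm}

\begin{proof}
Initially the entries lie in $[\frac12,1]$, so $K_P(i,j)\le1/P_{ij}\le2$. Line 3 increases no entry and leaves at least a fraction $(1-1/n)^n\ge1/4$ of the permanent. After it, $K(P)\le32$. By Fact~\ref{switch}(a), $K(P+E_{ij})\le32+2\cdot32^2=\kappa$. Thus the matrices in Line 4 are balanced, and the oracle's accuracy suffices there. The estimates determine $m_j\ge1$ up to $1/10$, which is enough for Line 5.

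After Line 7 the entries are $r_ic_jP_{ij}\le1$, and the hole ratios are $K_P(i,j)/(r_ic_j)$; here and below $P$ is the matrix before rescaling. By Fact~\ref{switch}(b) and $P_{i'j}\le1$, for all $i',j,j'$,
$$P_{i'j}\,m_j\,K_P(i',j')\le\max_iK_P(i,j')\le m_{j'}.$$
Also $K_P(i',j')\le m_{j'}$. Consequently,
$$\frac{K_P(i',j')}{r_{i'}c_{j'}}\le\frac{2\max\{1,\,4\max_jP_{i'j}m_j\}\,K_P(i',j')}{m_{j'}}\le8.$$
\qed
\end{proof}

The loop runs $O(n^2\log(n\alpha/\eps))$ times, and all numbers have polynomial length. When it ends, $\tau\le1$ and
$$\per A\le\per(A+\tau J)\le\per A+n\cdot n!\,\tau(\alpha+1)^{n-1}\le(1+\eps/2)\per A.$$
The output is therefore correct within $(1+\eps/2)(1+\eta)^2\le1+\eps$. This proves Lem.~\ref{tame}, and with it Thm.~\ref{thm}.

\begin{rem}
For every fixed $g$, the theorem also holds for expanders of girth at least $g$, with $\gamma$ depending on $g$. Replace $K_{3,3}$ by a connected cubic bipartite graph of girth at least $g$, and delete an edge lying in a fraction $p\le1/3$ of its perfect matchings. What remains is connected and acts as a weight $w=p/(1-p)\in(0,\frac12]$. Use $1/w$ in place of $2$ in $\delta$ and in the rescaling, and take $r\ge g$. Finally, subdivide every edge of $H$ into a path of odd length at least $g$. This preserves $\pmat(H)$ and keeps the hole ratios at most $\max\{1,K(H)\}$.
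\end{rem}

\section{Summary, Discussion, and Further Research}\label{disc}

By Thm.~\ref{thm}(i), three statements are equivalent:
\begin{enumerate}
\item the permanent of nonnegative matrices has an FPTAS;
\item the number of perfect matchings in cubic bipartite $\gamma$-expanders has an FPTAS;
\item for some $c>0$, this number can be approximated within $\exp(N^{1-c})$ in deterministic polynomial time.
\end{enumerate}
Part (iii) concerns much smaller improvements. Dividing the exponent $N$ by a large enough constant power of $\ln N$, on expanders alone, would give a deterministic scheme for all nonnegative matrices with time exponent $(n/\eps)^{0.01}$, say. We know of no such scheme.

Our argument has two limits. The chains are sparsely attached to the rest of the graph, so $\gamma$ is small, and the theorem says nothing about graphs whose second eigenvalue is close to the Ramanujan bound. Also, $\gamma$ deteriorates as the girth grows. It remains open to us whether regular Ramanujan graphs are a complete case as well.

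\begin{thebibliography}{99}
\bibitem{ACFK} Ab\'ert, M., Csikv\'ari, P., Frenkel, P., Kun, G.: Matchings in Benjamini--Schramm convergent graph sequences. Trans. Amer. Math. Soc. 368 (2016)
\bibitem{AR} Anari, N., Rezaei, A.: A tight analysis of Bethe approximation for permanent. In: FOCS (2019)
\bibitem{BGKNT} Bayati, M., Gamarnik, D., Katz, D., Nair, C., Tetali, P.: Simple deterministic approximation algorithms for counting matchings. In: STOC, pp. 122--127 (2007)
\bibitem{DL} Dagum, P., Luby, M.: Approximating the permanent of graphs with large factors. Theoret. Comput. Sci. 102, 283--305 (1992)
\bibitem{DJ} Dong, D., Jain, V.: A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix. arXiv:2609.11049 (2026)
\bibitem{GK} Gamarnik, D., Katz, D.: A deterministic approximation algorithm for computing the permanent of a 0,1 matrix. J. Comput. System Sci. 76, 879--883 (2010)
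\bibitem{HL} Heilmann, O.J., Lieb, E.H.: Theory of monomer-dimer systems. Comm. Math. Phys. 25, 190--232 (1972)
\bibitem{JS} Jerrum, M., Sinclair, A.: Approximating the permanent. SIAM J. Comput. 18, 1149--1178 (1989)
\bibitem{JSV} Jerrum, M., Sinclair, A., Vigoda, E.: A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. J. ACM 51, 671--697 (2004)
\bibitem{JV} Jerrum, M., Vazirani, U.: A mildly exponential approximation algorithm for the permanent. Algorithmica 16, 392--401 (1996)
\bibitem{KLM} Kudria, S., Luo, J., Majid, M.: Subexponential approximation of the permanent in deterministic polynomial time. arXiv:2609.10516 (2026)
\bibitem{Mor} Morgenstern, M.: Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. J. Combin. Theory Ser. B 62, 44--62 (1994)
\bibitem{Yi} Yi, Z.: Diffuse Gaussian truncation for deterministic approximate counting. arXiv:2609.04079 (2026)
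\bibitem{YZ} Yin, Y., Zhang, X.: Deterministic approximate counting beyond bounded degree. arXiv:2611.41741 (2026)
\end{thebibliography}
\end{document}
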